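\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\s}{\mathsf s}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The Kemnitz--Reiher Theorem in Higher Rank]{The Kemnitz--Reiher Theorem in Higher Rank and Zero-Sums of Prescribed Length Below the Davenport Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11B30, 20K01}
\keywords{Zero-Sum, Erd\H{o}s--Ginzburg--Ziv, Kemnitz Conjecture, Davenport Constant, Group Algebra}

\begin{abstract}
Let $p$ be an odd prime and let $G=C_p^r$. For a multiple $\ell$ of $p$, the constant $\s_\ell(G)$ is the least $n$ such that any $n$ terms from $G$ include $\ell$ terms with sum zero. It is conjectured to equal $\ell+\D(G)-1$ once $\ell$ reaches the Davenport Constant $\D(G)=r(p-1)+1$. For smaller $\ell$ this formula fails, and finding the true value is an open problem whose rank two case is the Kemnitz Conjecture, proved by Reiher. We solve this problem for two families of lengths, each of which reaches arbitrarily large rank for every $p$. If $q$ is a power of $p$, $k\in\{1,3\}$ and $kq\leq \D(G)<(k+1)q$, then
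$$\s_{kq}(C_p^r)=2r(p-1)+1.$$
For example, $\s_{3p}(C_p^4)=8p-7$. We also show that the theorems of Erd\H{o}s--Ginzburg--Ziv and Reiher are the first two cases of a sharp statement valid in every rank: any $2r(p-1)+1$ terms from $C_p^r$ contain a zero-sum subsequence of length $kp$ for some odd $k\leq r$. These results rest on a divisibility theorem, proved using derivations of the group algebra, which supplies congruences for the numbers of zero-sum subsequences beyond those of Chevalley--Warning type.
\end{abstract}

\maketitle

\section{Introduction and Notation}

\subsection{Basic Notation}
For integers $a$ and $b$, we write $[a,b]$ for the set of integers $x$ with $a\leq x\leq b$. The letter $p$ always denotes a prime, $\F_p$ is the field with $p$ elements, and a \emph{power of $p$} is an integer $p^a$ with $a\geq 1$. A cyclic group of order $n$ is denoted $C_n$. A finite abelian $p$-group has the form $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with each $n_i$ a power of $p$. We call $r$ its \emph{rank} and set
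$$\dd(G)=\sum_{i=1}^r(n_i-1).$$
The subgroup $pG=\{pg:\;g\in G\}$ then satisfies
\begin{equation}\label{eq-dpG}
p\,\dd(pG)=\sum_{i=1}^r(n_i-p)=\dd(G)-r(p-1).
\end{equation}
The group $G$ is \emph{elementary} if $pG$ is trivial, that is, if $G=C_p^r$.

A \emph{sequence} $S=g_1\bdot\ldots\bdot g_n$ is a finite list of terms from $G$, with repetition allowed, and $|S|=n$ is its length. A \emph{subsequence} is specified by a subset of the index set $[1,n]$, and it is \emph{zero-sum} if its terms add up to $0$. We let $N_j(S)$ be the number of $j$-element subsets of $[1,n]$ that specify a zero-sum subsequence, so $N_0(S)=1$. The \emph{Davenport Constant} $\D(G)$ is the least $n$ for which each sequence of length $n$ has a nonempty zero-sum subsequence. For $p$-groups, Olson \cite{olson} showed that $\D(G)=\dd(G)+1$. If $\ell$ is a positive multiple of the exponent of $G$, then $\s_\ell(G)$ is the least $n$ for which each sequence of length $n$ has a zero-sum subsequence of length exactly $\ell$.

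\subsection{Introduction}
Determining the constants $\s_\ell(C_p^r)$ is one of the oldest problems in Zero-Sum Theory. The Erd\H{o}s--Ginzburg--Ziv Theorem \cite{egz} gives $\s_p(C_p)=2p-1$. The planar analogue was conjectured by Kemnitz \cite{kemnitz} and, after work of Alon and Dubiner \cite{alon-dubiner} and of R\'onyai \cite{ronyai}, was proved by Reiher \cite{reiher}.

\begin{theorem}[Kemnitz--Reiher Theorem (2007)]\label{thm-reiher}
For every prime $p$, we have $\s_p(C_p^2)=4p-3$.
\end{theorem}

For $G=C_p^r$ of higher rank, the problem divides into two ranges. When $\ell\geq \D(G)$, conjectures of Kubertin \cite{kubertin} and of Gao, Han, Peng and Sun \cite{ghps} predict that $\s_\ell(G)=\ell+\D(G)-1$. This holds when $\ell$ is a power of $p$ \cite{gao2}, and many further cases are known. See \cite{gao-thangadurai} \cite{grynkiewicz} \cite{han-zhang} \cite{he} \cite{kubertin} \cite{zhang-zhang}.

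Our subject is the other range, $\ell<\D(G)$, to which Theorem \ref{thm-reiher} belongs. Gao and Thangadurai \cite{gao-thangadurai} showed that the above formula always fails there, and the constants eventually grow exponentially with $r$ \cite{bgh}. For $p=2$, Sidorenko \cite{sidorenko} used linear codes to find $\s_\ell(C_2^r)$ for all $r\leq \ell+1$. For odd $p$ and $p<\ell<\D(G)$, the only exact values we are aware of concern individual small groups, such as $\s_6(C_3^3)=13$ \cite{gao-thangadurai}. Our main result determines two infinite families of these constants for every odd prime.

\begin{theorem}\label{thm-exact}
Let $p$ be an odd prime, let $q$ be a power of $p$, let $k\in\{1,3\}$, and let $G=C_p^r$. If $kq\leq \D(G)<(k+1)q$, then
$$\s_{kq}(G)=2\D(G)-1=2r(p-1)+1.$$
\end{theorem}

For $k=1$, the theorem covers every rank $r$ with $\frac{q-1}{p-1}\leq r\leq 2\frac{q-1}{p-1}$. This doubles the range of ranks in which $\s_q(C_p^r)$ is given by \cite{gao2}. Taking $q=p$ recovers the Erd\H{o}s--Ginzburg--Ziv Theorem and Theorem \ref{thm-reiher} for odd primes. The next cases read
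$$\s_{3p}(C_p^4)=8p-7\qquad\mbox{and}\qquad \s_{p^2}(C_p^r)=2r(p-1)+1\quad\mbox{for } r\in[p+1,2p+2].$$

The value $2\D(G)-1$ is explained by parity, as it already occurs in the following result of Gao \cite{gao3} (see also Schmid \cite{schmid}).

\begin{theorem}[Gao (2001)]\label{thm-gao}
Let $G$ be a finite abelian $p$-group with $p$ odd. Then $2\D(G)-1$ is the least $n$ such that every sequence of $n$ terms from $G$ has a zero-sum subsequence of odd length.
\end{theorem}

We show that, with no additional terms, the length can be required to be divisible by $q$ as well as odd.

\begin{theorem}\label{thm-odd}
Let $G$ be a finite abelian $p$-group of rank $r$ with $p$ odd, and let $q\leq \D(G)$ be a power of $p$. Suppose that $G$ is elementary or that $r(p-1)\geq 2(q-1)$. Then every sequence of $2\D(G)-1$ terms from $G$ has a zero-sum subsequence of length $kq$ for some odd $k\leq \lceil \D(G)/q\rceil$. The number $2\D(G)-1$ cannot be lowered.
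\end{theorem}

With $G=C_p^r$ and $q=p$, this says that any $2r(p-1)+1$ terms contain a zero-sum subsequence of length $kp$ for some odd $k\leq r$. For $r\leq 2$ we must have $k=1$, so this is a sharp form of the Kemnitz--Reiher Theorem in every rank. Theorem \ref{thm-odd} also applies with $q=p$ to every noncyclic abelian $p$-group of odd order, and with $q$ equal to the exponent to all but finitely many abelian $p$-groups of each odd exponent.

For the length $2q$, we obtain only an upper bound. It improves the estimate $\s_{2p}(C_p^3)\leq 6p-3$ from \cite{gao-thangadurai}.

\begin{theorem}\label{thm-two}
Let $p\geq 5$ be prime, let $q$ be a power of $p$, and let $G=C_p^r$. If $2q\leq \D(G)<3q$, then $\s_{2q}(G)\leq 2\D(G)-1$. In particular, $\s_{2p}(C_p^3)\leq 6p-5$.
\end{theorem}

We do not determine $\s_\ell(C_p^r)$ for the remaining $\ell<\D(C_p^r)$. In particular, we do not know whether Theorem \ref{thm-exact} holds for odd $k\geq 5$.

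To describe the method, fix a power $q$ of $p$ and attach to each sequence $S$ the polynomial
$$P_S(Z)=\sum_{j\geq 0}N_{jq}(S)Z^j\in\F_p[Z].$$
The congruences of Chevalley--Warning type, taken with the prime power modulus $q$, say that $(1+Z)^\nu$ divides $P_S$ whenever $\nu q\leq |S|-\dd(G)$ (Lemma \ref{lem-cong}). Arguments based on these alone, in the manner of \cite{ronyai} \cite{kubertin} \cite{he}, give $\s_{kq}(G)\leq (k+1)q+\D(G)-1$ in the setting of Theorem \ref{thm-exact}. This exceeds the true value by $(k+1)q-\D(G)$. In the Kemnitz Conjecture, the excess is $1$, and Reiher removed it by a double counting argument. His proof was adapted by Schmid and Zhuang \cite{schmid-zhuang} and by Girard and Zotova \cite{girard-zotova} to certain $p$-groups whose Davenport Constant is less than twice their exponent. In our setting, the excess can be close to $q$, and we remove it with the following result.

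\begin{theorem}[Divisibility Theorem]\label{thm-div}
Let $G$ be a finite abelian $p$-group, let $q$ be a power of $p$, let $t\geq 1$ and $h\in[1,q]$ be integers, and let $S$ be a sequence of $tq+2h-1$ terms from $G$. Suppose there is an integer $c\not\equiv 0\pmod p$ such that
$$N_{tq}(T)\equiv c\pmod p\quad\mbox{for every subsequence $T$ of $S$ with $|T|=tq+h-1$}.$$
Then $(1+Z)^\nu$ divides $P_S(Z)$ for every integer $\nu\geq 0$ with $\nu q\leq tq-p\,\dd(pG)$. In particular, if $G$ is elementary, then $(1+Z)^t$ divides $P_S(Z)$.
\end{theorem}

For elementary groups, the number of congruences obtained is thus independent of the rank. The proof begins with Reiher's double count, which we carry out in the group algebra for each of the sequences obtained by deleting one term of $S$. The resulting identities show that the generating polynomial of $S$ has the same logarithmic derivatives as a polynomial of degree $2h-1$. Comparing a product of linear factors with a polynomial of small degree by differentiation is familiar from R\'edei's work on lacunary polynomials \cite{redei}. Here we differentiate with respect to the group rather than the variable.

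\subsection{Additional Notation}
For a finite abelian $p$-group $G$, let $R=\F_p[G]$ be the group algebra, with basis $\{X^g:\;g\in G\}$ and multiplication $X^gX^{g'}=X^{g+g'}$. Let $I\subseteq R$ be the ideal generated by all $X^g-1$, with $I^0=R$, and let $R_1=\F_p[pG]\subseteq R$. For a sequence $S=g_1\bdot\ldots\bdot g_n$ and $A\subseteq[1,n]$, put $\sigma(A)=\sum_{i\in A}g_i$. The \emph{generating polynomial} of $S$ is
$$E_S(Z)=\prod_{i=1}^n(1+X^{g_i}Z)=\sum_{A\subseteq[1,n]}X^{\sigma(A)}Z^{|A|}\in R[Z].$$
Writing each factor as $(1+Z)+(X^{g_i}-1)Z$ and expanding gives
\begin{equation}\label{eq-gamma}
E_S(Z)=\sum_{j=0}^n\gamma_jZ^j(1+Z)^{n-j}\quad\mbox{with $\gamma_j\in I^j$},
\end{equation}
where $\gamma_j$ is the $j$-th elementary symmetric function of $X^{g_1}-1,\ldots,X^{g_n}-1$.

\section{Proof of the Divisibility Theorem}

Throughout this section, $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ is a finite abelian $p$-group, $e_i$ generates the $i$-th summand, and $q$ is a power of $p$. We start with two facts about the powers of $I$, the first of which is due to Olson \cite{olson}.

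\begin{lemma}\label{lem-ideal}
We have $I^j=0$ for $j>\dd(G)$, and $I^j\cap R_1=0$ for $j>p\,\dd(pG)$.
\end{lemma}

\begin{proof}
Put $u_i=X^{e_i}-1$. Then $R=\F_p[u_1,\ldots,u_r]/(u_1^{n_1},\ldots,u_r^{n_r})$ and $I=(u_1,\ldots,u_r)$. The monomials $u_1^{a_1}\cdots u_r^{a_r}$ with $a_i\in[0,n_i-1]$ form a basis of $R$, and $I^j$ is spanned by those with $a_1+\ldots+a_r\geq j$. This gives the first claim. The algebra $R_1$ is generated by the elements $X^{pe_i}=1+u_i^p$, so it is spanned by the basis monomials in which every $a_i$ is divisible by $p$. These satisfy $a_1+\ldots+a_r\leq\sum_{i=1}^r(n_i-p)$, and the second claim follows from \eqref{eq-dpG}.
\end{proof}

The second part of the next lemma is the known family of congruences mentioned in the introduction. Congruences of this kind go back to Olson \cite{olson}, and Grynkiewicz \cite[Section 3]{grynkiewicz} derives them from a weighted Chevalley--Warning Theorem with prime power moduli. We give the group algebra proof since we also need the first part.

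\begin{lemma}\label{lem-cong}
Let $S$ be a sequence of terms from $G$ and let $\nu\geq 0$.
\begin{enumerate}
\item If $(1+Z)^{\nu q}$ divides $E_S$ in $R[Z]$, then $(1+Z)^\nu$ divides $P_S$.
\item If $|S|\geq \dd(G)+\nu q$, then $(1+Z)^\nu$ divides $P_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda:R[Z]\rightarrow\F_p[Z]$ be the $\F_p$-linear map that sends $X^gZ^j$ to $Z^{j/q}$ if $g=0$ and $q\mid j$, and to $0$ otherwise. Then $\Lambda(E_S)=P_S$, and $\Lambda(Z^qf)=Z\Lambda(f)$ for all $f\in R[Z]$. If $E_S=(1+Z)^{\nu q}f=(1+Z^q)^\nu f$, it follows that $P_S=(1+Z)^\nu\Lambda(f)$, which is (1). By \eqref{eq-gamma} and Lemma \ref{lem-ideal}, the polynomial $E_S$ is divisible by $(1+Z)^{|S|-\dd(G)}$ when $|S|\geq\dd(G)$. Hence (2) follows from (1).
\end{proof}

The hypothesis of Theorem \ref{thm-div} is used only in the following lemma, which is a group algebra version of the double count in \cite{reiher}.

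\begin{lemma}\label{lem-count}
Let $\ell,h\geq 1$ and let $U$ be a sequence of $\ell+2h-2$ terms from $G$. Suppose there is an integer $c\not\equiv 0\pmod p$ with $N_\ell(T)\equiv c\pmod p$ for every subsequence $T$ of $U$ of length $\ell+h-1$. Then $Z^{h-1}$ and $Z^{\ell+h-1}$ have the same coefficient in $E_U$.
\end{lemma}

\begin{proof}
Let $J$ be the index set of $U$. Consider the pairs $(A,C)$ of disjoint subsets of $J$ with $|A|=h-1$, $|C|=\ell$ and $\sigma(C)=0$, and let $\Omega\in R$ be the sum of $X^{\sigma(A)}$ over all such pairs.

For fixed $A$, the set $J\setminus A$ has $\ell+h-1$ elements, so the number of choices for $C$ is congruent to $c$ modulo $p$. We may instead group the pairs by their union $B=A\cup C$, which has $|B|=\ell+h-1$ and $\sigma(B)=\sigma(A)$. For any $B\subseteq J$ of this size, the number of pairs with union $B$ is the number of $C\subseteq B$ with $|C|=\ell$ and $\sigma(C)=0$, which is again congruent to $c$. Therefore
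$$c\sum_{\substack{A\subseteq J\\ |A|=h-1}}X^{\sigma(A)}=\Omega=c\sum_{\substack{B\subseteq J\\ |B|=\ell+h-1}}X^{\sigma(B)},$$
and we can cancel $c$.
\end{proof}

Next, we introduce an operator that removes the middle of a polynomial. Let $t\geq1$ and $h\in[1,q]$, and put $\ell=tq$ and $n=\ell+2h-1$. For $f=\sum_{j=0}^nf_jZ^j\in R[Z]$ of degree at most $n$, define
$$\Phi(f)=\sum_{j=0}^{h-1}f_jZ^j+\sum_{j=h}^{2h-1}f_{\ell+j}Z^j.$$
The map $\Phi$ is $R$-linear, and it retains the first $h$ and the last $h$ coefficients of $f$.

\begin{lemma}\label{lem-cut}
With the above notation, the following hold.
\begin{enumerate}
\item If $\deg f\leq n-1$ and $f_{h-1}=f_{\ell+h-1}$, then $\Phi(Zf)=Z\Phi(f)$.
\item If $\deg f\leq 2h-1$, then $\Phi\big((1+Z)^\ell f\big)=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f_n=0$, we have
\begin{align*}
\Phi(Zf)&=\sum_{j=1}^{h-1}f_{j-1}Z^j+\sum_{j=h}^{2h-1}f_{\ell+j-1}Z^j,\\
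Z\Phi(f)&=\sum_{j=1}^{h}f_{j-1}Z^j+\sum_{j=h+1}^{2h-1}f_{\ell+j-1}Z^j.
\end{align*}
The difference is $(f_{\ell+h-1}-f_{h-1})Z^h=0$.

(2) We have $(1+Z)^\ell f=(1+Z^q)^tf=\sum_{i=0}^t\binom tiZ^{iq}f$. For $j\in[0,h-1]$, only the summand $i=0$ contributes to the coefficient of $Z^j$, because $j<q$. For $j\in[h,2h-1]$, only the summand $i=t$ contributes to the coefficient of $Z^{\ell+j}$, because the others have degree at most $\ell-q+2h-1<\ell+h$. In both cases the coefficient is $f_j$.
\end{proof}

The last ingredient is a family of derivations. For a group homomorphism $\lambda:G\rightarrow\F_p$, let $\partial_\lambda$ be the $\F_p$-linear map on $R$ given by
$$\partial_\lambda(X^g)=\lambda(g)X^g,$$
and let it act on the power series ring $R[[Z]]$ one coefficient at a time.

\begin{lemma}\label{lem-der}
Each $\partial_\lambda$ is a derivation of $R[[Z]]$ that vanishes on $\F_p[[Z]]$. If $W\in R[[Z]]$ satisfies $\partial_\lambda W=0$ for every $\lambda$, then $W\in R_1[[Z]]$.
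\end{lemma}

\begin{proof}
The Leibniz rule for $X^gX^{g'}$ is the identity $\lambda(g+g')=\lambda(g)+\lambda(g')$, and it extends to $R[[Z]]$ by bilinearity. As $\lambda(0)=0$, the map $\partial_\lambda$ vanishes on $\F_p[[Z]]$. If $g\notin pG$, then $g$ has nonzero image in the $\F_p$-vector space $G/pG$, so $\lambda(g)\neq0$ for some $\lambda$. For this $\lambda$, the equation $\partial_\lambda W=0$ shows that $X^g$ occurs in no coefficient of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-div}]
Put $\ell=tq$ and $n=\ell+2h-1$, and write $S=g_1\bdot\ldots\bdot g_n$ and $y_i=X^{g_i}$. Let
$$E=E_S,\qquad E_i=\prod_{j\neq i}(1+y_jZ),\qquad F=\Phi(E),\qquad F_i=\Phi(E_i),$$
where $i\in[1,n]$. Lemma \ref{lem-count} applies to the sequence obtained from $S$ by deleting its $i$-th term, whose generating polynomial is $E_i$. Thus Lemma \ref{lem-cut}(1) gives
\begin{equation}\label{eq-commute}
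\Phi(ZE_i)=ZF_i\quad\mbox{for every $i\in[1,n]$}.
\end{equation}

Let $\lambda:G\rightarrow\F_p$ be a homomorphism. We have
$$E=E_i+y_iZE_i\quad\mbox{for every $i$},\qquad\mbox{and}\qquad\partial_\lambda E=\sum_{i=1}^n\lambda(g_i)y_iZE_i.$$
The map $\Phi$ is $R$-linear, and it commutes with $\partial_\lambda$ because it only deletes and relabels coefficients. Applying $\Phi$ to both identities and using \eqref{eq-commute}, we obtain
$$F=(1+y_iZ)F_i\quad\mbox{for every $i$},\qquad\mbox{and}\qquad\partial_\lambda F=\sum_{i=1}^n\lambda(g_i)y_iZF_i.$$
Since $h\geq 1$, both $E$ and $F$ have constant term $1$, so they are units of $R[[Z]]$. In this ring, the last two displays yield
$$\frac{\partial_\lambda E}{E}=\sum_{i=1}^n\frac{\lambda(g_i)y_iZ}{1+y_iZ}=\frac{\partial_\lambda F}{F}.$$
Hence $\partial_\lambda(E/F)=0$. As $\lambda$ was arbitrary, Lemma \ref{lem-der} shows that
\begin{equation}\label{eq-W}
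W:=\frac{E}{(1+Z)^\ell F}\in R_1[[Z]].
\end{equation}

We now pass to the variable $Y=Z/(1+Z)$. This substitution and its inverse $Z=Y/(1-Y)$ are defined over $\F_p$, so $R[[Z]]=R[[Y]]$ and $R_1[[Z]]=R_1[[Y]]$. Let
$$\mathcal A=\Big\{\sum_{j\geq0}a_jY^j:\;a_j\in I^j\mbox{ for all $j$}\Big\}.$$
This is a subring of $R[[Y]]$. By the geometric series, it contains the inverse of each of its elements with constant term $1$. In view of \eqref{eq-gamma},
$$\gamma(Y):=\frac{E}{(1+Z)^n}=\sum_{j=0}^n\gamma_jY^j\in\mathcal A.$$
The polynomials $Z^j(1+Z)^{2h-1-j}$ with $j\in[0,2h-1]$ form an $R$-basis for the polynomials of degree at most $2h-1$, since their lowest terms are $1,Z,\ldots,Z^{2h-1}$. Consequently,
$$\beta(Y):=\frac{F}{(1+Z)^{2h-1}}=\sum_{j=0}^{2h-1}\beta_jY^j$$
for some $\beta_j\in R$, with $\beta_0=F(0)=1$. Applying $\Phi$ to \eqref{eq-gamma} and using Lemma \ref{lem-cut}(2) for the terms with $j\leq 2h-1$, we find that
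$$F=\sum_{j=0}^{2h-1}\gamma_jZ^j(1+Z)^{2h-1-j}+\sum_{j=2h}^n\gamma_j\,\Phi\big(Z^j(1+Z)^{n-j}\big).$$
The second sum has all its coefficients in $I^{2h}$. Thus $\beta_j\equiv\gamma_j\pmod{I^{2h}}$ for $j\in[0,2h-1]$, which shows that $\beta\in\mathcal A$.

It follows that $W=\gamma/\beta\in\mathcal A$. Together with \eqref{eq-W}, this means that the coefficient of $Y^j$ in $W$ lies in $I^j\cap R_1$ for every $j$. By Lemma \ref{lem-ideal}, the series $W$ is a polynomial in $Y$ of degree at most $p\,\dd(pG)$. Since $\gamma=\beta W$, we conclude that
$$\gamma_j=0\quad\mbox{for all } j>2h-1+p\,\dd(pG).$$
Every nonzero term in \eqref{eq-gamma} therefore has $n-j\geq tq-p\,\dd(pG)\geq\nu q$. Thus $(1+Z)^{\nu q}$ divides $E_S$, and Lemma \ref{lem-cong}(1) finishes the proof.
\end{proof}

\section{Applications to Zero-Sum Subsequences}

We now deduce Theorems \ref{thm-exact}, \ref{thm-odd} and \ref{thm-two}. Let $G$ be a finite abelian $p$-group and let $q$ be a power of $p$. For $j\geq 1$, a zero-sum sequence of length $jq$ will be called a \emph{$j$-block}. The first lemma is the standard splitting argument, used for $C_p^2$ by Alon and Dubiner \cite{alon-dubiner}.

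\begin{lemma}\label{lem-split}
Every $k$-block can be partitioned into subsequences, each of which is a $j$-block for some $j\leq\lceil\D(G)/q\rceil$.
\end{lemma}

\begin{proof}
We use induction on $k$, there being nothing to prove if $k\leq\lceil\D(G)/q\rceil$. Let $T$ be a $k$-block with $k>\lceil\D(G)/q\rceil$, and let $T'$ be obtained from $T$ by deleting one term. Then $|T'|\geq \D(G)+q-1=\dd(G)+q$, so $P_{T'}\neq1$ by Lemma \ref{lem-cong}(2). Thus $T'$ contains a $j$-block for some $j\in[1,k-1]$. Its complement in $T$ is a $(k-j)$-block, and the induction hypothesis applies to both.
\end{proof}

The lower bounds come from the usual example for Theorem \ref{thm-gao}.

\begin{lemma}\label{lem-lower}
There is a sequence of $2\D(G)-2$ terms from $G$ with no zero-sum subsequence of odd length.
\end{lemma}

\begin{proof}
Write $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$, with $e_i$ generating the $i$-th summand. For each $i$, take $n_i-1$ copies of $e_i$ and $n_i-1$ copies of $-e_i$. This gives $2\dd(G)$ terms. If a zero-sum subsequence uses $a_i$ copies of the first kind and $b_i$ of the second, then $n_i$ divides $a_i-b_i$ while $|a_i-b_i|<n_i$. Hence $a_i=b_i$ for all $i$, and the length is even.
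\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-odd}]
The final assertion follows from Lemma \ref{lem-lower}, as $q$ is odd. Write
$$\D(G)=mq+h\quad\mbox{with $m\geq1$ and $h\in[0,q-1]$},$$
and let $S$ be a sequence of length $2\D(G)-1=2mq+2h-1$. It is enough to find a $k$-block in $S$ with $k$ odd, for then one of the parts given by Lemma \ref{lem-split} is a $j$-block with $j$ odd and $j\leq\lceil\D(G)/q\rceil$. Assume that there is no such $k$-block.

Let $T$ be any subsequence of $S$ with $|T|\geq\dd(G)+mq=2mq+h-1$. Note that $T=S$ is allowed. By our assumption, $P_T(Z)=P_T(-Z)$. By Lemma \ref{lem-cong}(2), $P_T$ is divisible by $(1+Z)^m$, hence also by $(1-Z)^m$, and so by $(1-Z^2)^m$ because $p$ is odd. Since $|T|<(2m+2)q$ and $P_T$ is even, we have $\deg P_T\leq 2m$. As $P_T(0)=1$, it follows that
\begin{equation}\label{eq-even}
P_T(Z)=(1-Z^2)^m,\quad\mbox{and in particular}\quad N_{2mq}(T)\equiv(-1)^m\pmod p.
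\end{equation}
If $h=0$, then $|S|<2mq$, which contradicts \eqref{eq-even}. Thus $h\geq 1$, and \eqref{eq-even} shows that $S$ satisfies the hypothesis of Theorem \ref{thm-div} with $t=2m$ and $c=(-1)^m$.

We claim that $p\,\dd(pG)\leq(m-1)q$. This is clear if $G$ is elementary. Otherwise, \eqref{eq-dpG} and the hypothesis $r(p-1)\geq2(q-1)$ give
$$p\,\dd(pG)=mq+h-1-r(p-1)\leq mq+(q-2)-2(q-1)=(m-1)q.$$
We may therefore take $\nu=m+1$ in Theorem \ref{thm-div}. It shows that $(1+Z)^{m+1}$ divides $P_S=(1+Z)^m(1-Z)^m$, which is impossible for odd $p$.
\end{proof}

To isolate a single length, we need a second application of the Divisibility Theorem.

\begin{proposition}\label{prop-short}
Let $G=C_p^r$, and suppose $\D(G)=mq+h$ with $m\geq1$, $h\in[0,q-1]$ and $p\nmid m+1$. Then every sequence of at least $(m+1)q+2h-1$ terms from $G$ contains a $j$-block for some $j\in[1,m]$.
\end{proposition}

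\begin{proof}
Assume that $S$ is a sequence of length $(m+1)q+2h-1$ containing no such block. Since $\lceil\D(G)/q\rceil\leq m+1$, Lemma \ref{lem-split} shows that every block in $S$ is a disjoint union of $(m+1)$-blocks. As $|S|<(m+3)q\leq2(m+1)q$, every block in $S$ is in fact an $(m+1)$-block. Hence
$$P_T(Z)=1+N_{(m+1)q}(T)Z^{m+1}\quad\mbox{for every subsequence $T$ of $S$}.$$
If $|T|\geq\dd(G)+q=(m+1)q+h-1$, then $P_T(-1)=0$ by Lemma \ref{lem-cong}(2), which means that
$$N_{(m+1)q}(T)\equiv(-1)^m\pmod p.$$
For $h=0$, this fails for $T=S$, since $|S|<(m+1)q$. For $h\geq1$, it allows us to apply Theorem \ref{thm-div} with $t=m+1$, so $(1+Z)^{m+1}$ divides $P_S$. Comparing degrees and constant terms gives $P_S=(1+Z)^{m+1}$. The coefficient of $Z$ now shows that $0=N_q(S)\equiv m+1\pmod p$, contrary to hypothesis.
\end{proof}

The two remaining theorems follow quickly.

\begin{proof}[Proof of Theorem \ref{thm-exact}]
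Since $kq$ is odd, Lemma \ref{lem-lower} gives $\s_{kq}(G)\geq2\D(G)-1$. For the upper bound, let $S$ be a sequence of $2\D(G)-1$ terms from $G$. As $\lceil\D(G)/q\rceil\leq k+1$, Theorem \ref{thm-odd} provides a $j$-block $T_1$ in $S$ with $j$ odd and $j\leq k$. This settles the case $k=1$.

Now let $k=3$, and write $\D(G)=3q+h$ with $h\in[0,q-1]$, so $|S|=6q+2h-1$. Assume that $S$ contains no $3$-block. Then $T_1$ is a $1$-block. Removing it leaves a sequence $S_1$ of length $5q+2h-1$ that contains neither a $2$-block nor a $3$-block. Since $p\nmid 4$, Proposition \ref{prop-short} applies with $m=3$ and yields a $1$-block $T_2$ in $S_1$. Removing $T_2$ from $S_1$ leaves $4q+2h-1$ terms. By Proposition \ref{prop-short} once more, these contain a $j$-block with $j\in[1,3]$. Joining it with $3-j$ of the blocks $T_1$ and $T_2$ produces a $3$-block in $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
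Write $\D(G)=2q+h$ with $h\in[0,q-1]$, and assume that $S$ is a sequence of length $2\D(G)-1=4q+2h-1$ with no $2$-block. Since $p\neq3$, Proposition \ref{prop-short} applies with $m=2$ and yields a $1$-block $T_1$ in $S$. By the same proposition, the remaining $3q+2h-1$ terms contain a $1$-block $T_2$. The union of $T_1$ and $T_2$ is a $2$-block, a contradiction. The bound for $C_p^3$ is the case $q=p$ and $r=3$, where $\D(G)=3p-2$.
\end{proof}

\end{document}
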